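\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal G}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{A short proof for the lower boundary of the $\{K_2,K_p,K_q\}$-profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman and Raymond recently found the asymptotically smallest number of $q$-cliques in a graph with given numbers of vertices, edges and $p$-cliques, for $q>p>2$. Their proof is variational and builds on the clique density theorems of Reiher, of Ma, Wang and Zhu, and of Li, Liu and Zhang. We give a short elementary proof that uses no earlier result on clique densities. It consists of one induction on the number of parts of the extremal graph, driven by a monotonicity argument familiar from the study of clique polynomials. The same proof gives the earlier clique density theorems, including Razborov's theorem on triangles, and it allows edges to be replaced by $\ell$-cliques for any $\ell<p$.
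\end{abstract}

\maketitle

\section{Introduction}

The \emph{$K_j$-density} of an $n$-vertex graph is its number of $j$-cliques divided by $n^j$. The \emph{profile} of a list of cliques is the closure of the set of vectors of their densities, taken over all finite graphs. Its \emph{lower boundary} records how small the last density can be when the others are prescribed. Lov\'asz and Simonovits \cite{LS} conjectured the lower boundary for an edge and a clique. Their conjecture and its extensions were established in the following stages:
\begin{itemize}
\item $K_2$ and $K_3$, for edge densities in $[\frac14,\frac13]$ (Fisher 1989 \cite{Fisher})
\item $K_2$ and $K_3$ (Razborov 2008 \cite{Razborov})
\item $K_2$ and $K_4$ (Nikiforov 2011 \cite{Nikiforov})
\item $K_2$ and $K_q$ (Reiher 2016 \cite{Reiher})
\item $K_p$ and $K_q$ (Ma, Wang and Zhu 2026 \cite{MWZ}; Li, Liu and Zhang 2026 \cite{LLZ})
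\item $K_2$, $K_p$ and $K_q$ (Blekherman and Raymond 2026 \cite{BR}).
\end{itemize}
From Razborov's onward, these proofs derive first-order conditions at an extremal counterexample and then contradict them by analytic estimates. The recent ones also depend on their predecessors: \cite{MWZ} starts from the triangle case, \cite{LLZ} starts from \cite{Reiher}, and \cite{BR} applies \cite{MWZ,LLZ} in every vertex link.

We give a direct proof of the last result on the list. For an integer $s\geq1$ and reals $\alpha\in[0,1/s]$ and $\sigma\geq0$, write
\[
c_j=c_j(s,\alpha,\sigma)=\frac{\sigma^j}{(s+1)^j}\binom{s+1}{j}(1+\alpha)^{j-1}\bigl(1-(j-1)\alpha\bigr)\qquad(j\geq1).
\]
In particular, $c_1=\sigma$ and $c_2=\sigma^2\frac{s}{2(s+1)}(1-\alpha^2)$. When $\sigma\leq1$, the \emph{candidate graph} on $n$ vertices has $(1-\sigma)n$ isolated vertices and, on the others, a complete multipartite graph with $s$ parts of size $\frac{\sigma(1+\alpha)}{s+1}n$ and one part of size $\frac{\sigma(1-s\alpha)}{s+1}n$.

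\begin{theorem}[Blekherman--Raymond]\label{thm:main}
Fix integers $q>p>2$ and $s\geq p-1$, and reals $\alpha\in[0,1/s]$ and $\sigma\in[0,1]$. If an $n$-vertex graph has exactly $c_2n^2$ edges and at least $c_pn^p$ copies of $K_p$, then it has at least $c_qn^q$ copies of $K_q$. The candidate graph gives equality when its part sizes are integers, and the bound is asymptotically sharp.
\end{theorem}

As in \cite{Nikiforov,Reiher,BR}, we work with weights. A \emph{weighted graph} $\G=(\x,\mathbf a)$ on $[n]=\{1,\dots,n\}$ has vertex weights $x_i\geq0$ with sum $1$ and edge weights $a_{ih}=a_{hi}\in[0,1]$, where $a_{ii}=0$. Its $K_j$-density is
\[
\G(K_j)=\sum_{M\subseteq[n],\,|M|=j}\ \prod_{\{i,h\}\subseteq M,\,i\neq h}a_{ih}\prod_{i\in M}x_i .
\]
We prove the following more general statement.

\begin{theorem}\label{thm:weighted}
Fix integers $q>p>\ell\geq1$ and $s\geq p-1$, and reals $\alpha\in[0,1/s]$ and $\sigma\geq0$. Every weighted graph $\G$ with $\G(K_\ell)\leq c_\ell$ and $\G(K_p)\geq c_p$ satisfies $\G(K_q)\geq c_q$.
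\end{theorem}

The case $\ell=2$ contains the weighted form of Theorem~\ref{thm:main}, which is \cite[Theorem~1.2]{BR}. When $\ell=1$ and $\sigma=1$, the first hypothesis holds automatically, and we obtain the lower bounds of \cite{Razborov,Nikiforov,Reiher} (for $p=2$) and of \cite{MWZ,LLZ} (for all $p$). We have not found the case $\ell\geq3$ in the literature.

Two ideas in the proof come from earlier work. Raising the clique size one step at a time is the plan of Ma, Wang and Zhu \cite{MWZ}; here each step compares three consecutive densities instead of two. The monotonicity argument is modelled on the standard one for the first zero of the clique (or independence) polynomial, for which see Shearer \cite{Shearer}, Hajiabolhassan and Mehrabadi \cite{HM}, and Scott and Sokal \cite{SS}. That zero was first applied to counting triangles by Fisher \cite{Fisher}; see also \cite{GS,Csikvari}. What we add is a family of three-term polynomials for which this argument can be run inductively.

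\subsection{Strategy and outline}

\begin{itemize}
\item In Section~\ref{sec:candidates}, we put $m=s+1$ and divide the $K_j$-density by $\binom mj$. After the vertex weights are rescaled, the densities of the candidate graph become the arithmetic progression $1-j\theta$.
\item In Section~\ref{sec:proof}, we reduce Theorem~\ref{thm:weighted} to the nonnegativity of a second difference of these normalized densities. This follows from one technical lemma, which we state there.
\item In Section~\ref{sec:lemma}, we prove that lemma by induction on $m$. This completes the proof of both theorems.
\item In Section~\ref{sec:fill}, we deduce that the candidate graphs and their limits account for the whole lower boundary.
\end{itemize}

\section{The candidate graphs}\label{sec:candidates}

Put
\[
m=s+1,\qquad \rho=\frac{\sigma(1+\alpha)}{s+1},\qquad \theta=\frac{\alpha}{1+\alpha}\geq0 .
\]
Since $1-j\theta=(1-(j-1)\alpha)/(1+\alpha)$, we have
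\begin{equation}\label{eq:cj}
c_j=\binom mj\rho^j(1-j\theta).
\end{equation}

\begin{lemma}\label{lem:finite}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:weighted}.
\end{lemma}

\begin{proof}
For the inequality, take $\ell=2$, let $x_i=1/n$, and let $\mathbf a$ be the adjacency matrix of the graph. The multipartite component of the candidate graph has $m-1$ parts of size $\rho n$ and one of size $(1-m\theta)\rho n$. For $j\geq2$, its number of $j$-cliques is therefore
\[
\left[\binom{m-1}{j}+(1-m\theta)\binom{m-1}{j-1}\right]\rho^jn^j=\binom mj(1-j\theta)\rho^jn^j=c_jn^j .
\]
If the part sizes have to be rounded, this count changes by $O(n^{j-1})$.
\end{proof}

\section{The proof of Theorem~\ref{thm:weighted}}\label{sec:proof}

\subsection{Notation for weighted graphs}

The edge weights $\mathbf a$ stay fixed throughout this section and the next. The vertex weights range over all of $\mathbb R^n_{\geq0}$, with no condition on their sum. For $\y\in\mathbb R^n_{\geq0}$, let $k_j(\y)$ be the sum that defines $\G(K_j)$, with $\y$ in place of $\x$. Then $k_0=1$, and $k_j$ is homogeneous of degree $j$. The \emph{link} of a vertex $i$ is the vector $\y^{(i)}=(a_{i1}y_1,\dots,a_{in}y_n)$. It satisfies
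\begin{equation}\label{eq:link}
0\leq\y^{(i)}\leq\y\ \text{ coordinatewise},\qquad \frac{\partial k_j}{\partial y_i}(\y)=k_{j-1}(\y^{(i)}).
\end{equation}
For a positive integer $m$, define
\begin{align*}
u^m_j&=k_j\Big/\binom mj &&(0\leq j\leq m),\\
\Delta^m_r&=u^m_{r-1}-2u^m_r+u^m_{r+1} &&(1\leq r<m),\\
I^m_r&=r\,u^m_{r-1}-(r-1)\,u^m_r &&(1\leq r\leq m).
\end{align*}
Thus $\Delta^m_r$ is a second difference, and $I^m_r$ is the height at $0$ of the line through $(r-1,u^m_{r-1})$ and $(r,u^m_r)$. Directly from the definitions,
\begin{equation}\label{eq:intercepts}
I^m_1=1,\qquad I^m_r-I^m_{r+1}=r\,\Delta^m_r .
\end{equation}

\subsection{Statement of the technical lemma and the idea behind it}

By \eqref{eq:cj}, the multipartite component of a candidate graph, rescaled so that $\rho=1$, has $u^m_j=1-j\theta$. Its second differences are all $0$ and its intercepts are all $1$. The lemma says that, when an arbitrary weighting is scaled up from zero, a second difference cannot turn negative until the adjacent intercepts have reached this value.

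\begin{lemma}\label{lem:key}
Let $1\leq r<m$ and $\x\in\mathbb R^n_{\geq0}$. If $\Delta^m_r(\x)<0$, then there is $z\in(0,1)$ with
\[
I^m_r(z\x)=I^m_{r+1}(z\x)\geq1 .
\]
\end{lemma}

The model for its proof is the clique polynomial $C=\sum_j(-1)^jk_j$. By \eqref{eq:link}, we have $\partial_iC(\y)=-C(\y^{(i)})$, so $C$ is monotone on any box $\{\y:0\leq\y\leq t\x\}$ on which it is nonnegative. Hence, as $t$ grows, the corner $t\x$ is a zero of $C$ as soon as any point of the box is. We shall transfer information from a point of a box to its corner in the same way.

\subsection{Completion of the proof}

We assume Lemma~\ref{lem:key} for now and first treat three consecutive cliques.

\begin{proposition}\label{prop:step}
Let $2\leq r<m$, $\theta\geq0$ and $\y\in\mathbb R^n_{\geq0}$. If $u^m_{r-1}(\y)\leq1-(r-1)\theta$ and $u^m_r(\y)\geq1-r\theta$, then $u^m_{r+1}(\y)\geq1-(r+1)\theta$.
\end{proposition}

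\begin{proof}
For every $z\in(0,1)$,
\begin{align*}
I^m_r(z\y)&\leq rz^{r-1}\bigl(1-(r-1)\theta\bigr)-(r-1)z^r(1-r\theta)\\
&=rz^{r-1}-(r-1)z^r-r(r-1)\theta z^{r-1}(1-z)<1,
\end{align*}
because $rz^{r-1}-(r-1)z^r$ increases strictly from $0$ to $1$ on $[0,1]$. By Lemma~\ref{lem:key}, we have $\Delta^m_r(\y)\geq0$. Hence $u^m_{r+1}(\y)\geq2u^m_r(\y)-u^m_{r-1}(\y)\geq1-(r+1)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\G=(\x,\mathbf a)$, and take $m,\rho,\theta$ as in Section~\ref{sec:candidates}. We may assume that $c_q>0$. By \eqref{eq:cj}, this gives $q\leq m$, $\rho>0$, and $1-j\theta>0$ for all $j\leq q$. For $\ell\leq j\leq q$, define $\rho_j\geq0$ by
\[
u^m_j(\x)=\rho_j^{\,j}(1-j\theta).
\]
The hypotheses say that $\rho_\ell\leq\rho\leq\rho_p$, and we must show that $\rho_q\geq\rho$.

If $\ell<r<q$, $\rho_r>0$ and $\rho_{r-1}\leq\rho_r$, then Proposition~\ref{prop:step} applies to $\y=\x/\rho_r$ and gives $\rho_r\leq\rho_{r+1}$. Now let $r$ be the least index in $\{\ell+1,\dots,p\}$ with $\rho_r\geq\rho$. Then $\rho_{r-1}\leq\rho\leq\rho_r$, and repeating the previous observation gives $\rho\leq\rho_r\leq\rho_{r+1}\leq\dots\leq\rho_q$.
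\end{proof}

\section{Proof of the technical lemma}\label{sec:lemma}

For $2\leq r<m$, put $\kappa=(r-1)r(r+1)/2$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\kappa\left(\frac{u^m_{r-1}}{r-1}-\frac{2u^m_r}{r}+\frac{u^m_{r+1}}{r+1}\right)=I^m_r+\binom r2\Delta^m_r .
\end{equation}
This polynomial takes over the role of $1-C$. Indeed, for $(r,m)=(2,3)$ it is $k_1-k_2+k_3$. For $r=3$, its coefficients are proportional to those of the tangent plane computed in \cite{BR}, with $(p,q)=(3,4)$ and $\rho=1$. We need three identities.

\begin{lemma}\label{lem:identities}
Let $2\leq r<m$ and put $w=\binom r2\frac{m-r-1}{m}\geq0$. Then
\begin{align}
z\frac{d}{dz}\Lambda(z\y)&=\kappa\,\Delta^m_r(z\y),\label{eq:radial}\\
\frac{\partial\Lambda}{\partial y_i}(\y)&=\frac{\kappa}{m}\,\Delta^{m-1}_{r-1}(\y^{(i)}),\label{eq:partial}\\
\Lambda-I^{m-1}_r&=
\begin{cases}
w\,\Delta^{m-1}_r&\text{if }r<m-1,\\[1mm]
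\binom r2u^m_{r+1}&\text{if }r=m-1.
\end{cases}\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:radial} holds because $u^m_j$ is homogeneous of degree $j$. From \eqref{eq:link} and $\binom mj=\frac mj\binom{m-1}{j-1}$ we get $\partial_iu^m_j(\y)=\frac jm u^{m-1}_{j-1}(\y^{(i)})$, which gives \eqref{eq:partial}.

For \eqref{eq:lower}, use $u^m_j=\frac{m-j}{m}u^{m-1}_j$, valid for $j\leq m-1$, together with
\[
\frac{\kappa}{r-1}\cdot\frac{m-r+1}{m}=r+w,\qquad \frac{2\kappa}{r}\cdot\frac{m-r}{m}=r-1+2w .
\]
These give
\[
\Lambda=(r+w)\,u^{m-1}_{r-1}-(r-1+2w)\,u^{m-1}_r+\binom r2u^m_{r+1}.
\]
If $r<m-1$, the last term equals $w\,u^{m-1}_{r+1}$. If $r=m-1$, then $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose first that $r=1$. As $\Delta^m_1(0)=1$ and $\Delta^m_1(\x)<0$, there is $z\in(0,1)$ with $\Delta^m_1(z\x)=0$. Then $I^m_1(z\x)=I^m_2(z\x)=1$ by \eqref{eq:intercepts}.

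We now use induction on $m$. The case $m=2$ has just been covered, so let $2\leq r<m$, and assume the lemma for $m-1$, for all indices and all vertex weights.

\medskip
\emph{Step 1: We choose a box.}
Write $B_t=\{\y:0\leq\y\leq t\x\}$, and call $\y$ \emph{heavy} if $I^{m-1}_r(\y)\geq1$. The heavy points form a closed set, which does not contain $0$ because $r\geq2$. If $B_1$ contains a heavy point, then by compactness there is a least $t\in(0,1]$ such that $B_t$ contains one. Otherwise put $t=1$. In either case,
\begin{equation}\label{eq:notheavy}
I^{m-1}_r(z\y)<1\qquad\text{for all }\y\in B_t\text{ and }z\in(0,1),
\end{equation}
since $z\y\in B_{zt}$ and $zt<t$.

\medskip
\emph{Step 2: We bound $\Lambda$ on the box.}
The intercept $I^{m-1}_r$ appears in the conclusion of the lemma both for the pair $(r-1,m-1)$ and for the pair $(r,m-1)$. So \eqref{eq:notheavy} and the induction hypothesis show that, everywhere on $B_t$,
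\[
\Delta^{m-1}_{r-1}\geq0\qquad\text{and, if $r<m-1$,}\qquad\Delta^{m-1}_r\geq0 .
\]
Links of points of $B_t$ lie in $B_t$ by \eqref{eq:link}. The first inequality and \eqref{eq:partial} therefore show that $\Lambda$ is nondecreasing in every coordinate on $B_t$. The second inequality and \eqref{eq:lower} show that $\Lambda\geq I^{m-1}_r$ on $B_t$; when $r=m-1$, this follows from \eqref{eq:lower} alone. Thus
\begin{equation}\label{eq:sandwich}
I^{m-1}_r(\y)\leq\Lambda(\y)\leq\Lambda(t\x)\qquad\text{for all }\y\in B_t .
\end{equation}

\medskip
\emph{Step 3: We maximize along the ray.}
Let $f(z)=\Lambda(z\x)$ for $z\in[0,1]$. By \eqref{eq:radial}, we have $f'(1)=\kappa\,\Delta^m_r(\x)<0$, so $f$ does not attain its maximum at $1$. In view of \eqref{eq:sandwich}, this rules out $t=1$. Hence $B_t$ contains a heavy point, and \eqref{eq:sandwich} gives $f(t)\geq1$. Since $f(0)=0$, the maximum of $f$ is attained at some $z\in(0,1)$, where $f(z)\geq1$ and $f'(z)=0$. Then $\Delta^m_r(z\x)=0$ by \eqref{eq:radial}, and \eqref{eq:intercepts} and \eqref{eq:Lambda} give
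\[
I^m_{r+1}(z\x)=I^m_r(z\x)=\Lambda(z\x)\geq1 .\qedhere
\]
\end{proof}

\section{Filling the profile}\label{sec:fill}

Theorems~\ref{thm:main} and~\ref{thm:weighted} are now proved. To read off the lower boundary, one also needs the candidate graphs to cover all feasible values of the first two densities. For $\ell=2$ this is shown in \cite[Section~2]{BR}. It also follows from Theorem~\ref{thm:weighted} itself.

\begin{corollary}\label{cor:fill}
Let $q>p>\ell\geq2$. For every weighted graph $\G$ there are $s\geq p-1$, $\alpha\in[0,1/s]$ and $\sigma\in[0,1]$ such that
\[
\G(K_\ell)=c_\ell,\qquad\G(K_p)=c_p,\qquad\G(K_q)\geq c_q .
\]
\end{corollary}

\begin{proof}
If $\G(K_\ell)=0$, then $\G(K_p)=0$ and we take $\sigma=0$. Otherwise, let $\G$ have $n$ vertices and fix an integer $N>\max(n,p)$. For $\tau\in[p-1,N]$, consider a clique with edge weights $1$ that has $s=\lfloor\tau\rfloor$ vertices of weight $\rho$ and one of weight $(\tau-s)\rho$. Choose $\rho>0$ so that its value of $k_\ell$ is $\G(K_\ell)$. Its values of $k_j$, which we denote by $c_j(\tau)$, are continuous in $\tau$. By the count in Lemma~\ref{lem:finite}, they are the numbers $c_j(s,\alpha,\sigma)$ for $\alpha=(s+1-\tau)/\tau$ and $\sigma=\tau\rho$.

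We have $c_p(p-1)=0$. We also have $c_p(N)>\G(K_p)$, as otherwise Theorem~\ref{thm:weighted} for the triple $(\ell,p,N)$ would give $\G(K_N)>0$, although $N>n$. Let $\tau$ be the largest number in $[p-1,N]$ with $c_p(\tau)\leq\G(K_p)$. Then $\tau<N$ and $c_p(\tau)=\G(K_p)$, so Theorem~\ref{thm:weighted} gives $\G(K_q)\geq c_q(\tau)$.

It remains to check that $\sigma=c_1(\tau)$ is at most $1$. If not, then $c_1(\tau')>1=\G(K_1)$ for some $\tau'\in(\tau,N]$. Theorem~\ref{thm:weighted} for the triple $(1,\ell,p)$ then gives $\G(K_p)\geq c_p(\tau')$, contrary to the choice of $\tau$.
\end{proof}

The points $(c_\ell,c_p,c_q)$ with $\sigma\leq1$ belong to the $\{K_\ell,K_p,K_q\}$-profile, by the count in Lemma~\ref{lem:finite}. By Corollary~\ref{cor:fill} and compactness, every point of the profile lies on or directly above a point in their closure. Hence the lowest point over each point of the $\{K_\ell,K_p\}$-profile is given by a candidate graph or by a limit of candidate graphs.

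\section*{Declaration on the use of AI}
The proof was found and written up by Claude, an AI system. It has not been refereed or formally verified.

\end{document}
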